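\documentclass[a4paper,abstracton]{scrartcl}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\title{Distinguishing numbers of finite vertex-transitive graphs of arbitrary valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the finite vertex-transitive graphs with distinguishing number greater than $3$, with no restriction on the valency. Such a graph is a lexicographic product or contains a large family of freely interchangeable blocks, and two explicit reductions decide, for every $k\geq 3$, whether $k$ colours suffice. We also answer a question of Lehner and Verret about gaps. Only $\Delta^{o(1)}$ integers occur as distinguishing numbers of connected $\Delta$-valent vertex-transitive graphs, and for large $\Delta$ we list those that are at least $\sqrt\Delta+2$.
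\end{abstract}

\section{Introduction}

Graphs and groups are finite throughout. A colouring of the points of a permutation group $P$ is \emph{distinguishing} if its stabiliser in $P$ is trivial. We write $D(P)$ for the least number of colours in such a colouring, and $r_k(P)$ for the number of $P$-orbits of distinguishing colourings with colours from $[k]=\{1,\dots,k\}$. For a graph $G$, both symbols refer to $\Aut G$, and $D(G)$ is the \emph{distinguishing number} of $G$ \cite{AC}. A vertex-transitive graph with more than one vertex needs two colours. The basic problem is to say which ones need more, and how many they need.

This is understood when $\Aut G$ is primitive \cite{CNS,Seress,Dolfi} or, more generally, semiprimitive \cite{DHM}. Beyond that, there are exact results for particular families, such as Cartesian products of complete graphs \cite{FI,IJK} and crown graphs \cite{CDMR}, and there is the estimate $|P|^{1/n}\leq D(P)\leq 48|P|^{1/n}$ for transitive groups of degree $n$ \cite{Pyber}. Valencies $3$ and $4$ were settled by H\"uning et al.\ and by Lehner and Verret, whose classifications include the following.

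\begin{theorem}[\cite{Huning,LV}]
Let $G$ be a connected vertex-transitive graph of valency $3$ or $4$. Then $D(G)\leq 3$ unless $G$ is $K_4$, $K_{3,3}$, $K_5$ or $K_{4,4}$. Apart from finitely many graphs and the lexicographic products $C_n[2K_1]$, we have $D(G)=2$.
\end{theorem}

For higher valencies, Lehner and Verret asked for a natural family containing almost all graphs with $D(G)>2$ \cite[Problem~1.5]{LV}, and asked about the gaps in the set of values of $D(G)$. We solve the first problem for graphs with $D(G)>3$, without any exceptions, and we show that almost every integer is a gap.

Two configurations can force many colours. A \emph{block} is a block of imprimitivity of $\Aut G$, possibly trivial. For $X\subseteq V=V(G)$, let $R(X)$ be the group of automorphisms fixing every vertex outside $X$, regarded as acting on $X$. A \emph{module} is a block $X$ with $1<|X|<|V|$ on which $R(X)$ is transitive. A graph with a module $X$ is a lexicographic product $H[G[X]]$.

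A \emph{stack of height $t\geq 2$} is a block $S$, together with an identification $S=[t]\times X$, that has the following properties.
\begin{itemize}
\item Each permutation of $[t]$, acting on the first coordinate and fixing the vertices outside $S$, is an automorphism.
\item The stabiliser of $S$ preserves the partition of $S$ into \emph{rows} $\{i\}\times X$. It also preserves the partition into \emph{columns} $[t]\times C$, where $C$ runs over the orbits on $X$ of the \emph{row group} $R=R(\{1\}\times X)$.
\end{itemize}
The \emph{$k$-capacity} of the stack is $y=r_k(R)$. A distinguishing colouring must colour the rows inequivalently, so it can exist only if $t\leq y$. We call the stack \emph{$k$-heavy} if $t>y/2$, and we call $G$ \emph{$k$-reduced} if it has no module and no $k$-heavy stack. Our main result is that there are no other obstructions.

\begin{theorem}\label{thm:main}
Let $k\geq 3$. Every $k$-reduced vertex-transitive graph $G$ satisfies $D(G)\leq k$. In fact, $r_k(G)\geq 3$.
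\end{theorem}

We prove this for \emph{networks}. A network $\Gamma$ is a set $V$ with a function $\sigma$ on $V\times V$, such that the group of permutations preserving $\sigma$ is transitive. Thus the theorem applies to all transitive $2$-closed permutation groups. In this setting, modules and heavy stacks can be removed by two moves on pairs $(\Gamma,k)$.
\begin{enumerate}
\item[(M)] If $X$ is a module, contract each translate of $X$ to a vertex, and replace $k$ by $r_k(\Gamma[X])$.
\item[(C)] If a stack has height $t$ and $k$-capacity $y$ with $y/2<t<y$, replace it and all its translates by stacks with the same rows and height $y-t$.
\end{enumerate}
Both moves are made precise in Section~\ref{sec:aux}. They decrease the number of vertices and preserve $r_k(\Gamma)$, and they lead to the following classification.

\begin{theorem}\label{thm:class}
Let $\Gamma$ be a network and let $k\geq 3$. Starting from $(\Gamma,k)$, apply \textup{(M)} if possible and \textup{(C)} otherwise, until no move is available or fewer than $3$ colours remain. The final pair $(\Gamma',k')$ satisfies one of the following.
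\begin{enumerate}
\item $k'\geq3$ and $\Gamma'$ is $k'$-reduced. Then $r_k(\Gamma)\geq 3$.
\item $k'\geq 3$ and $\Aut\Gamma'$ is the symmetric group on $k'$ vertices. Then $r_k(\Gamma)=1$.
\item Either $k'\leq 1$, or case 2 fails and $\Gamma'$ has a stack whose height is at least its $k'$-capacity. Then $r_k(\Gamma)=0$.
\end{enumerate}
In particular, $D(\Gamma)>k$ if and only if the process ends in case 3.
\end{theorem}

\begin{example}
Let $n\geq5$, $k\geq3$ and $t=k^2-1$. The graph $G=(C_n[tK_1])\square K_2$ has a stack of height $t$ whose rows are edges and whose row group is trivial. Its $(k-1)$-capacity is less than $t$, and its $k$-capacity is $t+1$. Move (C) turns $G$ into the prism $C_n\square K_2$, so $D(G)=k$.
\end{example}

The moves take as input the numbers $r_k$ of modules and row groups. In a connected graph these pieces can be chosen small, so that the obstruction is always visible locally.

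\begin{corollary}\label{cor:local}
A connected $\Delta$-valent vertex-transitive graph with $D(G)\geq 4$ has a module with at most $\Delta$ vertices, or a $3$-heavy stack with fewer than $2(\Delta+1)^2$ vertices.
\end{corollary}

\begin{corollary}\label{cor:edge}
Let $G$ be connected, vertex-transitive and edge-transitive, and suppose that distinct vertices have distinct neighbourhoods. If $D(G)>k\geq 3$, then $G$ is complete, or $G$ is a direct product $K_t\times H$ with $2t>k^{|V(H)|}$.
\end{corollary}

We now turn to gaps. Let $\cD(\Delta)\subseteq\{2,\dots,\Delta+1\}$ be the set of distinguishing numbers of connected $\Delta$-valent vertex-transitive graphs.

\begin{theorem}\label{thm:gaps}
\leavevmode
\begin{enumerate}
\item $|\cD(\Delta)|\leq\Delta^{o(1)}$ as $\Delta\to\infty$.
\item Let $\Delta$ be sufficiently large. An integer $d\geq\sqrt\Delta+2$ lies in $\cD(\Delta)$ if and only if $d-1=\Delta/e$ for an integer $e\geq1$, or $d-1=(\Delta+1)/e$ for an integer $e\geq 3$.
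\end{enumerate}
\end{theorem}

Our results determine $\max\{D(G),3\}$, but they do not separate the values $2$ and $3$. That part of \cite[Problem~1.5]{LV} is not solved here. Theorem~\ref{thm:main} is false for $k=2$, as $C_5$, $K_3\square K_3$ and the Petersen graph show. The remaining issue is the following.

\begin{question}
Are there only finitely many $2$-reduced networks with distinguishing number greater than $2$?
\end{question}

Several ingredients are borrowed. Move (M) rests on the standard description of colourings of wreath products \cite{Chan}. Move (C) extends the complementation of rows used for $K_s\square K_t$ in \cite{FI,IJK}, and resembles the castling transform of \cite{SK}. Using colourings of blocks as labels for the next level goes back to Gluck \cite{Gluck}; see also \cite{Dolfi,Pyber,Sabatini}. The classification of finite simple groups enters only through Theorem~\ref{thm:seress}.

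\section{Definitions and auxiliary results}\label{sec:aux}

Let $\Gamma=(V,\sigma)$ be a network and let $A=\Aut\Gamma$. Replacing $\sigma(u,v)$ by the $A$-orbit of $(u,v)$ does not change $A$, and we assume that this has been done. Then $\sigma(u,v)$ determines $\sigma(v,u)$. For every block system, it also determines whether $u$ and $v$ lie in the same block. We write $\Gamma[X]$ for the network induced on a block $X$, $A_X$ for the setwise stabiliser of $X$, and $H^X$ for the group induced on $X$ by a group $H$ preserving it. A \emph{regular subset} of a permutation group is a set with trivial setwise stabiliser. Standard facts on permutation groups can be found in \cite{DM}.

The next result is due to Seress \cite[Theorem~2]{Seress} and Dolfi \cite[Lemma~1]{Dolfi}. The groups are tabulated in \cite[Section~3]{DHM}.

\begin{theorem}\label{thm:seress}
Let $P$ be a primitive group of degree $n$ not containing $\Alt(n)$. Then $D(P)\leq 4$. If $D(P)>2$, then $P$ is one of $43$ groups with $5\leq n\leq 32$. These are $2$-transitive, except for $D_{10}$, $3^2{:}D_8$ and $\Sym(5)$, of degrees $5$, $9$ and $10$. The groups with $D(P)=4$ are $\PGL(2,5)$, $\PSL(3,2)$, $\AGL(3,2)$, $M_{11}$ and $M_{12}$, of degrees $6$, $7$, $8$, $11$ and $12$.
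\end{theorem}

\begin{lemma}[\cite{CT,KWZ}]\label{lem:degree}
A connected graph with maximum degree $\Delta$ has distinguishing number at most $\Delta+1$.
\end{lemma}

If $X$ is a module, then $\sigma$ is constant on the product of any two distinct translates of $X$. This defines a quotient network $\Gamma/X$, and $A=\Aut\Gamma[X]\wr\Aut(\Gamma/X)$. A colouring is distinguishing if and only if it is distinguishing on each translate of $X$, and the orbits of these restrictions form a distinguishing colouring of $\Gamma/X$. Hence
\begin{equation}\label{eq:module}
r_k(\Gamma)=r_{k'}(\Gamma/X),\qquad\text{where } k'=r_k(\Gamma[X]).
\end{equation}
This justifies move (M). The next lemma justifies move (C). For a stack $S=[t]\times X$, we always write $R$ for the row group, $m$ for the number of columns, and $W$ for the group induced by $A_S$ on the columns. We write $Y$ for the set of $R$-orbits of distinguishing $k$-colourings of $X$, and put $y=|Y|$.

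\begin{lemma}\label{lem:stack}
Let $S=[t]\times X$ be a stack.
\begin{enumerate}
\item The group $R$ consists of the automorphisms of $\Gamma[X]$ that preserve each $R$-orbit. The kernel $N$ of $A$ on the columns of all translates of $S$ is a direct product of copies of $R\wr\Sym(t)$, one for each translate.
\item The group $W$ acts on $Y$. The orbits of distinguishing colourings of $S$ for $R\wr\Sym(t)$ correspond to the $t$-subsets of $Y$, and $A_S$ acts on them through $W$.
\item There are networks $\Gamma_s$ on $s|V|/t$ vertices, for $s\geq1$, such that $\Gamma_t=\Gamma$ and $r_k(\Gamma_s)=r_k(\Gamma_{y-s})$ whenever $0<s<y$.
\item If $t\geq y$, then $r_k(\Gamma)=0$, unless $t=y$ and $A=N$, in which case $r_k(\Gamma)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w$ outside a row, $\sigma(w,\cdot)$ is constant on each $R$-orbit in that row. This gives the description of $R$.

Transport the structure of $S$ to its translates, and write $V=[t]\times U$. Define $\Gamma_s$ on $[s]\times U$ by giving the pair $((i,x),(j,x'))$ the value $\sigma((1,x),(1,x'))$ if $i=j$, and the value $\sigma((1,x),(2,x'))$ if $i\neq j$. Then $\Gamma_t=\Gamma$. Because $A$ preserves rows and columns, the first of these two values determines the second. Hence $A_1=\Aut\Gamma_1$ acts on $\Gamma_s$ through the second coordinate. So does the product $N_s$ of the groups $R\wr\Sym(s)$, acting in the obvious way.

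We claim that $\Aut\Gamma_s=N_sA_1$. An automorphism of $\Gamma_s$ permutes the stacks, the rows and the columns, since these are determined by $\sigma$. After multiplying it by elements of $N_s$ and $A_1$, we may assume that it preserves first coordinates and fixes $\{1\}\times U$ pointwise. It then fixes every row and every column, so it acts on each row as an element of $R$. This proves the claim. Taking $s=t$ shows that $A_1$ is transitive, so each $\Gamma_s$ is a network.

It follows that $N_s$ is the kernel on the columns, and that $\Aut\Gamma_s/N_s\cong A_1/N_1$ for every $s$. An orbit of distinguishing colourings for $N_s$ is a choice of an $s$-subset of $Y$ for each translate of $S$, and $r_k(\Gamma_s)$ is the number of regular orbits of $A_1/N_1$ on these choices. All the statements follow, the third by taking complements in $Y$.
\end{proof}

The \emph{type} of a labelling $I\to[q]$ is the vector recording how often each label is used.

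\begin{lemma}\label{lem:refine}
If a group of degree $n$ has a distinguishing partition into $d\leq q$ non-empty parts, then its distinguishing labellings with labels in $[q]$ have at least $\binom qd+(n-d)\binom q{d+1}$ types.
\end{lemma}

\begin{proof}
Each set of $d$ labels gives a type. Given $d+1$ labels, assign the first $d$ to the parts, and give the last to a non-empty proper subset of one part. The $n-d$ choices of the part and of the size of the subset give different types.
\end{proof}

Suppose that a group $H$ acts on sets $I$ and $Z$. An \emph{encoding} of $[q]^I$ in $Z$ is a map $\ell\mapsto z_\ell$ such that, for $h\in H$, the equation $z_\ell^h=z_{\ell'}$ implies $\ell^h=\ell'$. An encoding is injective. One exists whenever $H$ has at least as many regular orbits on $Z$ as it has orbits on $[q]^I$.

Fix the number $k$ of colours. A block system $\cB$ with kernel $K$ \emph{carries $q$ labels} if, for the action of $A$, there is an encoding of $[q]^\cB$ by $k$-colourings of $V$ with trivial stabiliser in $K$. For example, the singletons carry $k$ labels. We use the following immediate consequences of the definition.

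\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{E:top} If $\cB$ carries $q$ labels, then $r_k(\Gamma)\geq r_q(A^\cB)$.
\item\label{E:local} Let $S$ be a block that is a union of members of $\cB$. It suffices to encode the labellings of these members, for the action of $A_S$, by colourings of $S$ with trivial stabiliser in $K^S$. Indeed, such an encoding can be transported to each translate of $S$.
\item\label{E:types} Let $\cB_0$ refine $\cB$, have kernel $K_0$, and carry $q$ labels. Suppose that there are $q'$ types with the following property: however one of them is assigned to each member of $\cB$, some labelling $\cB_0\to[q]$ realises these types and has trivial stabiliser in $K/K_0$. Then $\cB$ carries $q'$ labels.
\end{enumerate}

\begin{lemma}\label{lem:count}
Let $W\leq\Sym(m)$ act on a set $Y$ of size $y$. Suppose that either $Y=[3]^m$, or there is an encoding of $[q]^m$ in $Y$ with $q\geq4$. Put $z=\lceil 7y/9\rceil$. For $t\geq m$, the group $W$ has at least $\binom z{t-m+1}$ regular orbits on the $t$-subsets of $Y$.
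\end{lemma}

\begin{proof}
Denote the encoding by $v\mapsto y_v$; if $Y=[3]^m$, take the identity. For labels $\alpha\neq\beta$, let $F_{\alpha\beta}$ be the union of the orbits of the $y_v$ with $v\in\{\alpha,\beta\}^m$ non-constant. These sets are disjoint for different pairs of labels. So if $q\geq4$, one of them has at most $y/6$ elements. If $Y=[3]^m$, each has $2^m-2\leq 2y/9$ elements. Fix a pair with $|Y\setminus F_{\alpha\beta}|\geq z$.

For $1\leq i<m$, let $v_i$ have $\alpha$ in its first $i$ coordinates and $\beta$ in the others. Consider the $t$-sets consisting of the $y_{v_i}$ and any $t-m+1$ elements outside $F_{\alpha\beta}$. An element of $W$ mapping one such set to another permutes the $v_i$. It therefore fixes each $v_i$, and is trivial.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

Fix $k\geq3$. The theorem will follow from the next statement, which we prove by induction on $b$, for all networks at once.

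\begin{proposition}\label{prop:labels}
Let $\cB$ be a block system with blocks of size $b$, where $1<b<|V|$. Suppose that no module, and no column of a $k$-heavy stack, is contained in a member of $\cB$. Then $\cB$ carries $b+3$ labels.
\end{proposition}

The following notation applies to any block system $\cB$ with $b>1$, including $\{V\}$. Among the block systems that properly refine $\cB$, choose $\cB_0$ with the \emph{largest} block size $b_0$, and call its members \emph{cells}. Let $K$ and $K_0$ be the kernels of $\cB$ and $\cB_0$, and put $\bar K=K/K_0$ and $n=b/b_0$. For $B\in\cB$, let $P$ and $Q$ be the groups induced by $A_B$ and by $K$ on the $n$ cells in $B$. Then $P$ is primitive and $Q\trianglelefteq P$.

In the proof of Proposition~\ref{prop:labels}, we put $q=k$ if $b_0=1$, and $q=b_0+3$ otherwise. By induction, $\cB_0$ carries $q$ labels. If $Q=1$, then every type can be used in \ref{E:types}, and there are at least $q+(n-1)\binom q2\geq b_0n+3$ of them. We may therefore assume that $Q$ is transitive. Section~\ref{sec:alt} contains the tools needed when $Q\geq\Alt(n)$. The cases $b_0=1$ and $b_0\geq2$ are treated in Sections~\ref{sec:min} and~\ref{sec:nonmin}.

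\subsection{Alternating groups and stacks}\label{sec:alt}

The first two lemmas use only the notation above, and not the hypotheses of Proposition~\ref{prop:labels}.

\begin{lemma}\label{lem:lift}
Suppose that $n>b_0$, and that $n\geq5$ or $(n,b_0)=(4,2)$. Let $S$ be a block that is a union of members of $\cB$. Let $T\cong\Alt(n)$ be a subgroup of $\bar K$ that is normalised by $A_S$, fixes all cells outside $S$, and induces $\Alt(n)$ on the cells of each $B\subseteq S$. Then $K$ has a subgroup $L$ such that
\begin{enumerate}
\item $L$ maps onto $T$, but no proper normal subgroup of $L$ does, and
\item $L$ fixes every vertex outside $S$, and is transitive on each $B\subseteq S$.
\end{enumerate}
In particular, if $S\in\cB$ and $S\neq V$, then $S$ is a module.
\end{lemma}

\begin{proof}
Let $J=\Alt(n)$ if $n\geq5$, and let $J$ be cyclic of order $3$ if $n=4$. Then $J$ is not a composition factor of any subgroup of a direct power of $\Sym(b_0)$, whereas it is a composition factor of every non-trivial quotient of $T$.

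Let $H$ be the preimage of $T$ in $K$. Let $L$ be the smallest normal subgroup of $H$ for which $J$ is not a composition factor of $H/L$. Then $L$ maps onto $T$. Applying the same construction to $L$ gives a characteristic subgroup of $L$, which must be $L$ by minimality. So every non-trivial quotient of $L$ has $J$ as a composition factor. Since $L\cap K_0$ does not, the first statement follows.

Outside $S$, the group $H$ induces a subgroup of a power of $\Sym(b_0)$, so $L$ acts trivially there. As $A_S$ normalises $L$, the orbits of $L$ on $S$ are blocks. Each lies in a member of $\cB$ and has at least $n>b_0$ vertices. By the choice of $b_0$, each is a member of $\cB$.
\end{proof}

Suppose that $n\geq5$ and $Q\geq\Alt(n)$. The derived subgroup of $\bar K$ is then a subdirect product of copies of $\Alt(n)$. By Scott's lemma \cite[p.~328]{Scott}, it is a direct product of groups $T\cong\Alt(n)$, and each member of $\cB$ is acted on non-trivially by exactly one factor. We call the union $S$ of the members belonging to one factor $T$ a \emph{strip}. Strips are blocks, and Lemma~\ref{lem:lift} applies to them if $n>b_0$.

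\begin{lemma}\label{lem:thread}
Suppose that $Q\geq\Alt(n)$ and $n\geq\max\{5,b_0+3\}$. If $n=6$, suppose also that $\cB=\{V\}$. Then each strip $S$ is a stack of height $n$, whose columns are members of $\cB$ and whose row group has cells as its orbits.
\end{lemma}

\begin{proof}
The actions of $T$ on the various $B\subseteq S$ are equivalent. Grouping together the cells with the same stabiliser in $T$ partitions $S$ into rows $X_1,\dots,X_n$, and $A_S$ preserves this partition. Take $L$ from Lemma~\ref{lem:lift}, and let $L_l$ be the pointwise stabiliser of $X_l$ in $L$.

The setwise stabiliser of $X_l$ in $L$ induces $\Alt(n-1)$ on the other rows, and induces a subgroup of a power of $\Sym(b_0)$ on $X_l$. Since $b_0\leq n-3$, these two groups have no non-trivial common quotient. Hence $L_l$ also induces $\Alt(n-1)$ on the other rows. The groups $L_l$ therefore generate a normal subgroup of $L$ mapping onto $T$, so they generate $L$.

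For $v\in S\setminus X_l$, call the function $\sigma(\cdot,v)$ on $X_l$ the \emph{view of $v$ from $X_l$}. Suppose that $v\in X_i$ and $v'\in X_j$ have the same view from some row $X_l$ with $l\neq i,j$. We claim that they have the same view from every row $X_{l'}$ with $l'\neq i,j$. Choose $h\in L_i$ that maps $X_l$ to $X_{l'}$ and fixes $X_j$ setwise. Then $v$ and $(v')^h$ have the same view from $X_{l'}$. If $i=j$, then $(v')^h=v'$ and we are done. If $i\neq j$, then $v'$ and $(v')^h$ lie in one row and have the same view from $X_i$. By the first case, they have the same view from $X_{l'}$, which proves the claim.

Since $n\geq4$, having the same views is an equivalence relation on $S$. An element of $L_l$ fixes $X_l$ pointwise and preserves views from $X_l$, so it preserves each equivalence class. Hence so does $L$, and each $B\subseteq S$ lies in a single class. In other words, for $w\in S$, the function $\sigma(w,\cdot)$ is constant on the part of $B$ outside the row of $w$. The same then holds for $\sigma(\cdot,w)$. So if $w\in B'$ and $v\in B$ lie in different rows of $S$, then $\sigma(w,v)$ depends only on $B'$ and $B$. If $w\notin S$, then $\sigma(w,\cdot)$ is constant on $B$, because $L$ fixes $w$.

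Identify the rows with one another using elements of $L$. By the previous paragraph, every permutation of the rows is an automorphism, and the row group consists of all automorphisms of $\Gamma[X_1]$ that preserve each cell. It is transitive on each cell of $X_1$, because the stabiliser of $X_1$ in $L$ is.
\end{proof}

\begin{lemma}\label{lem:row}
Let $S=[t]\times X$ be a stack with $m\geq2$ columns, whose row group has orbits of size $b_0$. Suppose that no module and no column of a $k$-heavy stack lies in an $R$-orbit, and that Proposition~\ref{prop:labels} holds for blocks of size $b_0$. Let $q=k$ if $b_0=1$, and $q=b_0+3$ otherwise. Then there is an encoding of $[q]^m$ in $Y$ for the action of $W$. In particular, $y\geq q^m$.
\end{lemma}

\begin{proof}
If $b_0=1$, then $Y=[k]^m$. Otherwise, the $R$-orbits form a block system of $\Gamma[X]$ with kernel $R$, by Lemma~\ref{lem:stack}. Every block of $\Gamma[X]$ is a block of $\Gamma$, and every automorphism of $\Gamma[X]$ preserving each $R$-orbit extends by the identity to $\Gamma$. So a module of $\Gamma[X]$ inside an $R$-orbit is a module of $\Gamma$. Likewise, a stack of $\Gamma[X]$ with a column inside an $R$-orbit is a stack of $\Gamma$, with the same row group. Hence Proposition~\ref{prop:labels} applies to $\Gamma[X]$, and gives the encoding.
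\end{proof}

\begin{lemma}\label{lem:light}
In the situation of Proposition~\ref{prop:labels}, let $S$ be a stack of height $t$ whose $m\geq2$ columns are members of $\cB$, and whose row group has cells as its orbits. Suppose that $t\geq3$ if $b_0=1$, and that $t\geq6$ otherwise. Then $\cB$ carries $q'=b_0t+3$ labels.
\end{lemma}

\begin{proof}
The stack is not $k$-heavy, so $y\geq2t$. Lemma~\ref{lem:row} gives an encoding $v\mapsto y_v$ of $[q]^m$ in $Y$. By Lemma~\ref{lem:stack} and \ref{E:local}, it suffices to encode $[q']^m$ by $t$-subsets of $Y$.

Suppose first that $t$ is small compared with $m$. A $t\times m$ matrix over $[q]$ with distinct rows $v$ gives the $t$-set of the corresponding $y_v$, and the types of the columns of the matrix can be recovered from this set. So it is enough to find $q'$ types that can be prescribed arbitrarily for the columns, while the rows are kept distinct.

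Fill in the columns one at a time. As long as some rows agree, a column using at least two labels can be arranged to increase the number of distinct rows by one. A column using at least three labels can be arranged to increase it by two, or to make all rows distinct. To see this, either split a class of at least three equal rows into three, or split two pairs of equal rows. This settles two cases.
\begin{itemize}
\item If $t\leq5$ and $t\leq m+1$, then $b_0=1$, and at least $\binom{t+2}2-3\geq t+3$ types use two or more labels.
\item If $6\leq t\leq 2m+1$, then $\binom q3\binom{t-1}2\geq b_0(t+3)$ types use exactly three labels.
\end{itemize}

In the remaining cases, put $z=\lceil7y/9\rceil$ and $u=t-m+1$. By Lemma~\ref{lem:count}, it suffices to show that $\binom zu$ is at least the number of $W$-orbits on $[q']^m$. If $t\leq5$, then $b_0=1$ and $(t,m)$ is $(4,2)$, $(5,2)$ or $(5,3)$. In these cases $y$ is at least $9$, $16$ and $27$, and the required inequalities are
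\[
\tbinom73\geq 28,\qquad \tbinom{13}4\geq8^2,\qquad \tbinom{21}3\geq 8^3 .
\]
Here $28$ is the number of orbits of $\Sym(2)$ on $[7]^2$.

Finally, let $t\geq2m+2$. Then $u\geq m$ and $z-u\geq 5t/9+m-1\geq2m$. Put $p=\lfloor z/m\rfloor$. We have $y\geq q^m$, and also $y\geq16$, since $y=k^m\geq12$ when $b_0=1$. It follows that
\[
p\geq\tfrac97b_0m+3,\qquad\text{and}\qquad p\geq b_0(3m-2)+3\quad\text{if } m\geq4.
\]
(The closest cases are $(b_0,m)=(1,2),(1,3),(1,4),(2,2)$, where $p$ is at least $6,7,15,10$.) If $t\leq3m-2$, then $m\geq4$, and $\binom zu\geq\binom zm\geq p^m\geq(q')^m$. If $t\geq3m-1$, then $u\geq2m$, and $\binom zu\geq\binom z{2m}\geq\binom p2^m$. This is enough, because $2t\leq y<\frac97m(p+1)$ gives
\[
2q'\leq(p-3)(p+1)+6\leq p(p-1).\qedhere
\]
\end{proof}

\subsection{Minimal blocks}\label{sec:min}

In this section $b_0=1$, so $Q=K^B$ and we need $n+3$ labels. Call distinct $B,B'\in\cB$ \emph{linked} if $\sigma$ is not constant on $B\times B'$. Let $\Sigma$ be the union of a connected component of this relation. Then $\Sigma$ is a block, and by \ref{E:local} we may work inside it. If $B$ were linked to nothing, then $Q\leq R(B)$, and $B$ would be a module. So $\Sigma$ contains at least two members of $\cB$.

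If $B$ and $B'$ are linked, then $K$ is intransitive on $B\times B'$. Hence the pointwise stabiliser of $B'$ in $K$ induces an intransitive normal subgroup of $Q$. Consequently,
\begin{equation}\label{eq:faithful}
\text{if $Q$ is primitive, then $K^\Sigma$ acts faithfully on each $B\subseteq\Sigma$.}
\end{equation}

\paragraph{Case 1: $n=2$.}
By \eqref{eq:faithful}, a colouring of $\Sigma$ has trivial stabiliser in $K^\Sigma$ as soon as one block receives two different colours. Write the types as unordered pairs of colours, and take $12,13,23,11,22$ as the five labels. If a labelling of the blocks in $\Sigma$ uses one of the first three, colour each block according to its label. Otherwise, if the label $11$ occurs, colour one block with this label $33$, and colour the other blocks $12$ or $13$ according as their label is $11$ or $22$. If all labels are $22$, colour one block $33$ and the others $23$. In each case the labelling can be read off from the types, so this is an encoding.

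\paragraph{Case 2: $n\geq3$ and $Q$ has a regular subset.}
We count the types of distinguishing $3$-colourings for $Q$, and apply \ref{E:types}. If the subset does not have size $n/2$, there are six types with one zero entry. As in Lemma~\ref{lem:refine}, there are at least $n-2$ with none. If the subset has size $n/2$, we obtain all rearrangements of $(n/2,j,n/2-j)$, which are $3n/2$ types. This suffices for $n\geq6$. If $n=4$, then $Q$ is the regular four-group, and we may take a single vertex as the subset.

This case includes every imprimitive $Q$. To see this, we may assume that $P$ has no regular subset, so that $P$ contains $\Alt(n)$ or is listed in Theorem~\ref{thm:seress}. If such a group is not affine, then its socle is primitive and lies in $Q$. So $P$ is affine. By Clifford's theorem, its translation group is a direct sum of $j\geq2$ irreducible $Q$-modules of the same order $s$. Hence $Q\leq\Sym(s)^j$, acting coordinatewise on $\{0,\dots,s-1\}^j$. The set of tuples with sum at most $s-2$ is regular, because in each direction its $s$ slices have different sizes.

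From now on, $Q$ is primitive and has no regular subset.

\paragraph{Case 3: $Q$ is $3$-transitive, or $\Alt(4)$, or $\PSL(2,5)$ of degree $6$.}
Every orbit of $Q$ on $s$-subsets with $2\leq s\leq n-2$ has more than $n$ members. This is clear for $s=2$ and for the two named groups. Otherwise, the members through a given point form a $2$-design on the remaining points. Fisher's inequality then shows that the orbit has at least $n(n-1)/s>n$ members.

Let $B$ and $B'$ be linked, and let $w\in B'$. The group $K_w$ is intransitive on $B$, and each of its orbits has at most $n$ images under $K$. So it fixes a vertex $v\in B$, and $K_w=K_v$. As $Q$ is $2$-transitive, the vertex $v$ is unique. Thus the vertices of $\Sigma$ with equal stabilisers in $K$ form $n$ rows, each meeting every $B\subseteq\Sigma$ once.

By $2$-transitivity, the value of $\sigma$ on a pair in $\Sigma$ depends only on the two blocks involved and on whether the rows are equal. Moreover, $\sigma(w,\cdot)$ is constant on each $B\subseteq\Sigma$ when $w\notin\Sigma$. So $\Sigma$ is a stack of height $n\geq3$ with trivial row group, and Lemma~\ref{lem:light} applies.

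\paragraph{Case 4: $Q=\PSL(3,2)$ and $n=7$.}
A triangle in the Fano plane has stabiliser $\Sym(3)$. We can reduce this to order $2$ by giving a third colour to one of the following: a corner; the third point of one side; or that point together with the point on no side. This gives the twelve rearrangements of the types $(1,2,4)$, $(1,3,3)$ and $(2,2,3)$.

Suppose that each block in $\Sigma$ is assigned one of these types. Colour two of the blocks so that their stabilisers in $K^\Sigma\cong\PSL(3,2)$ have order $2$. By applying an element of $K$ to one of the two colourings, we can make these stabilisers different. The resulting colouring has trivial stabiliser in $K^\Sigma$, and \ref{E:types} applies.

\paragraph{Case 5: the remaining groups.}
The previous cases cover all non-trivial normal subgroups of $\Alt(n)$, of $\Sym(n)$, and of the five groups with $D(P)=4$. So $D(P)=3$ and $n\geq5$. Fix two blocks $B_1,B_2\subseteq\Sigma$, and a colouring of $B_1$ with three colours that is distinguishing for $P$. Let $\kappa$ be its type.

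Of the $3^n-3\cdot2^n+3$ colourings of $B_2$ that use all three colours, at most half have type $\kappa$. Hence at least $(n+3)^2$ have another type. Use these to represent the possible pairs of labels of $B_1$ and $B_2$. On every other block in $\Sigma$, represent the label by the type of a colouring that omits one of the three colours. There are $3n\geq n+3$ such types.

Suppose that $g\in A_\Sigma$ maps one of these colourings of $\Sigma$ to another. Considering types shows that $g$ fixes $B_1$ and $B_2$, and so $g$ acts trivially on $B_1$. By \eqref{eq:faithful}, it centralises $K^\Sigma$. A primitive group that is not regular has trivial centraliser, so $g$ also acts trivially on $B_2$. Thus $g$ maps the first labelling to the second. Finally, the colouring of $B_1$ makes the stabiliser in $K^\Sigma$ trivial.

\subsection{Non-minimal blocks}\label{sec:nonmin}

In this section $b_0\geq2$, so $q=b_0+3\geq5$ and we need $(q-3)n+3$ labels. Except in the last step, we obtain them from \ref{E:types}. We use the inequalities $\binom q3\geq3q-6$ for $q\geq5$, and $\binom q4\geq4q-9$ for $q\geq6$.

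\paragraph{Case 1: $P$ does not contain $\Alt(n)$.}
Then $n\geq5$. If $D(P)\leq3$, Lemma~\ref{lem:refine} with $d=3$ gives enough types. If $D(P)=4$ and $q\geq6$, so does Lemma~\ref{lem:refine} with $d=4$.

Let $D(P)=4$ and $q=5$, so that $n\leq12$, and take a distinguishing partition into four parts. If the parts are not all of the same size, we get at least $20$ types with one zero entry and $n-4$ with none, and $n+16\geq2n+3$. Otherwise $P$ is $\AGL(3,2)$ or $M_{12}$. In both groups, give three points their own labels.

In $\AGL(3,2)$, the stabiliser of these points fixes the fourth point of their plane and is regular on the four points outside it. This gives the $20\geq19$ rearrangements of $(1,1,1,2,3)$. In $M_{12}$, the stabiliser is $3^2{:}Q_8$, which acts regularly on the $72$ triangles of the affine plane of order $3$. This gives the $20$ rearrangements of $(1,1,1,3,6)$. Together with the $13$ types obtained from $(3,3,3,3)$ by Lemma~\ref{lem:refine}, we have more than $27$.

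\paragraph{Case 2: $n\leq q-3$, or $n\leq4$ and $(n,q)\neq(4,5)$.}
Give the cells of each block distinct labels. This yields $\binom qn$ types, which is enough. Indeed, $\binom q2\geq2q-3$, the cases $n=3,4$ are the inequalities above, and for $5\leq n\leq q-3$ we have $\binom qn\geq\binom q3\geq(q-3)^2+3$.

In the remaining cases $P\geq\Alt(n)$ and $n>b_0$, and either $n\geq5$ or $(n,b_0)=(4,2)$.

\paragraph{Case 3: $n\leq q$.}
Use the types in which one label occurs twice and the others occur at most once. Since $n\geq q-2$, their number is $(n-1)\binom q{n-1}\geq(n-1)q\geq(q-3)n+3$. The stabiliser in $\Sym(n)$ of such a labelling is generated by a transposition, and we may choose this transposition freely.

Enumerate $\cB$ as $B_1,B_2,\dots$. We choose transpositions $\tau_i$ of cells in $B_i$ successively, so that $\bar K\cap\langle\tau_1,\dots,\tau_i\rangle=1$. At step $i$, let
\[
E=\bar K\cap\bigl(\langle\tau_1,\dots,\tau_{i-1}\rangle\times\Sym(n)\bigr),
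\]
where $\Sym(n)$ acts on the cells of $B_i$. Any transposition that $E$ does not induce on $B_i$ can serve as $\tau_i$. If there is none, then $E$ induces $\Sym(n)$. Its derived subgroup is then a copy of $\Alt(n)$ moving only the cells of $B_i$. By Lemma~\ref{lem:lift}, $B_i$ is a module, a contradiction.

\paragraph{Case 4: $n>q$.}
Now $n\geq6$ and $Q\geq\Alt(n)$. By Lemma~\ref{lem:lift}, each strip $S$ contains at least two members of $\cB$.

If $n=6$, then $q=5$, and we use the $30$ rearrangements of $(2,2,1,1,0)$. An element of $\bar K$ that is trivial on one block in $S$ centralises $T$, and so is trivial on all cells in $S$. Label one block in $S$. At most three non-trivial elements of the group induced on the cells of $S$ preserve this labelling, and they are involutions. A labelling of a second block is preserved by three involutions of $\Sym(6)$, and every involution has at least $15$ conjugates under $\Alt(6)$. Hence a random image of the second labelling under $\Alt(6)$ is preserved by one of the first three elements with probability at most $9/15$. Some choice therefore has trivial stabiliser, as required.

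If $n\geq7$, then $S$ is a stack by Lemma~\ref{lem:thread}, and Lemma~\ref{lem:light} applies. This completes the proof of Proposition~\ref{prop:labels}.\qed

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ be a $k$-reduced network. If $|V|=1$, then $r_k(\Gamma)=k$. If $A$ is $2$-transitive, then $A=\Sym(V)$, and $V$ is a stack of capacity $k$. Hence $k\geq2|V|$, and $r_k(\Gamma)=\binom k{|V|}\geq3$.

Suppose that $A$ is primitive but not $2$-transitive. By Theorem~\ref{thm:seress}, it has a distinguishing partition into at most three parts. Permuting three colours gives at least three types, unless we are forced to use three parts of equal size. This can only happen for $A=3^2{:}D_8=\Aut(K_3\square K_3)$. But this group has the distinguishing partition into $\{(0,1)\}$, $\{(0,0),(1,0)\}$ and the remaining six points.

Finally, let $A$ be imprimitive, and use our notation with $\cB=\{V\}$, so that $Q=P$ and $b_0\geq2$. By Proposition~\ref{prop:labels}, $\cB_0$ carries $q=b_0+3\geq5$ labels. If $D(P)<q$, then $r_k(\Gamma)\geq r_q(P)\geq q$ by \ref{E:top} and Lemma~\ref{lem:refine}. Otherwise $P\geq\Alt(n)$ and $n\geq q$, by Theorem~\ref{thm:seress}. Lemma~\ref{lem:thread} then shows that the cells are modules, a contradiction.
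\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We use induction on $|V|$. The moves preserve $r_k(\Gamma)$, by \eqref{eq:module} and Lemma~\ref{lem:stack}. By induction, $r_k(\Gamma[X])\neq2$ for every module $X$, so move (M) never leaves exactly two colours. If it leaves at most one, then $r_k(\Gamma)=0$, since the quotient has at least two vertices.

Otherwise the process ends with $k'\geq3$ and no module. If $\Gamma'$ is $k'$-reduced, then Theorem~\ref{thm:main} applies. If not, $\Gamma'$ has a stack with $t\geq y$. By Lemma~\ref{lem:stack}, $r_{k'}(\Gamma')=0$ unless $t=y$ and the whole vertex set is a single column. In that case the rows are single vertices, as there is no module. Hence $\Aut\Gamma'=\Sym(k')$.
\end{proof}

In a connected $\Delta$-valent graph, every stack satisfies
\begin{equation}\label{eq:height}
(t-1)\,|C|\leq\Delta,
\end{equation}
where $C$ is an orbit of the row group. Indeed, some edge enters a row from outside it. The outer end of this edge is adjacent to a whole column, except possibly for the part in its own row.

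\begin{proof}[Proof of Corollary~\ref{cor:local}]
A module lies in the neighbourhood of some vertex, so it has at most $\Delta$ vertices. If there is no module, Theorem~\ref{thm:main} gives a $3$-heavy stack $[t]\times X$. Choose one with columns as small as possible. If $m=1$, then $|X|=1$. Otherwise Lemma~\ref{lem:row} gives $|X|=b_0m\leq q^m\leq y<2t$. Now apply \eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
Since $G$ is connected and edge-transitive, no block other than $V$ contains an edge. A module would therefore consist of vertices with the same neighbourhood. So $G$ has a $k$-heavy stack $S=[t]\times X$. If $S\neq V$, then the vertices in a column have the same neighbourhood, so $S=V$. The rows contain no edges, so the row group is trivial for the same reason, and $2t>k^{|X|}$. If $|X|=1$, then $G$ is complete. Otherwise the columns contain no edges either, and $G=K_t\times H$ for a graph $H$ on $X$.
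\end{proof}

\section{The proof of Theorem~\ref{thm:gaps}}

We first show that, when many colours are available, only a nearly full stack with short rows can be an obstruction.

\begin{proposition}\label{prop:short}
For every $\varepsilon>0$ there is an integer $\lambda$ such that the following holds for all large $\Delta$. If $G$ is a connected $\Delta$-valent vertex-transitive graph and $D(G)>k\geq\Delta^\varepsilon$, then $G$ has a stack $[t]\times X$ with $|X|\leq\lambda$ and $t>r_k(R)-\lambda$.
\end{proposition}

\begin{proof}
Let $h=\lceil3/\varepsilon\rceil+1$ and $\lambda=h^2$, so that $k^{h-1}\geq\Delta^3$. Below, $c$ denotes positive constants depending only on $h$, and $\Delta$ is large. The quotient of $G$ by a block system with blocks of size $b$ is connected and has valency at most $b\Delta$. By Lemma~\ref{lem:degree} and \ref{E:top}, no such system carries $b\Delta+1$ labels.

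Since $|V|>k>h$, we may choose a block system $\cB$ with $b>h$ and $b$ minimal. In the notation of Section~3, we have $b_0\leq h$. Give the vertices of each cell distinct colours, and regard the set of colours as the label of the cell. This shows that $\cB_0$ carries $q=\binom k{b_0}\geq k$ labels.

If $n\leq h$, then giving distinct labels to the cells in each block yields $\binom qn\geq ck^b>b\Delta$ types, a contradiction. So $n>h$. If $D(Q)<q-h$, then $Q$ has a distinguishing partition into $d$ parts, with $h\leq d<q-h$. Since $n\leq q(n-d+1)$, Lemma~\ref{lem:refine} gives at least
\[
(n-d+1)\tbinom qh\geq cnq^{h-1}>hn\Delta\geq b\Delta
\]
types, again a contradiction. So $D(Q)\geq q-h$. By Theorem~\ref{thm:seress}, it follows that $Q\geq\Alt(n)$ and $n\geq q-h$. Lemma~\ref{lem:thread} now gives a stack $S$ of height $t=n$, and $t\leq\Delta+1$ by \eqref{eq:height}. Our colourings of the cells give an encoding of $[q]^m$ in $Y$.

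Suppose that $m>h$, and put $f=\lfloor q/2\rfloor$. Then $f\leq t\leq f^m$, so there are $t$ distinct vectors in $[f]^m$ that include all the constant ones. In each coordinate, rename the symbols as the elements of an arbitrary $f$-subset of $[q]$. These subsets can be recovered from the resulting $t$-subset of $Y$. Hence $\cB$ carries $\binom qf\geq2^f$ labels. As $b\leq h(\Delta+1)$, this is more than $b\Delta$, a contradiction.

Thus $m\leq h$, and the rows have at most $\lambda$ vertices. Suppose that $t\leq y-\lambda$. Then $s=\min\{t,y-t\}$ satisfies $\lambda\leq s\leq y/2$. With $z=\lceil7y/9\rceil$, we have $h\leq s-m+1\leq z-h$. By Lemma~\ref{lem:count} and complementation, $W$ has at least $\binom zh\geq ck^h$ regular orbits on the $t$-subsets of $Y$. By Lemma~\ref{lem:stack} and \ref{E:local}, the translates of $S$ carry this many labels. Since $|S|\leq\lambda(\Delta+1)$, this is more than $|S|\Delta$, a final contradiction.
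\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
For the first statement, fix $\varepsilon>0$, and suppose that $D(G)=k+1$ with $k\geq\Delta^\varepsilon$. The stack given by Proposition~\ref{prop:short} satisfies
\[
r_k(R)-\lambda<t\leq r_{k+1}(R).
\]
The function $r_k(R)$ is strictly increasing for $k\geq\lambda$. So each pair $(R,t)$ allows at most $\lambda+1$ values of $k$. The number of possible groups $R$ is bounded in terms of $\lambda$.

A vertex has a multiple of $t$ neighbours outside its own stack. It has $e_1(t-1)$ neighbours in the other rows of its stack and $e_2$ in its own row, where $0\leq e_1,e_2\leq\lambda$. Hence $t$ divides $\Delta+e_1-e_2$. An integer $x$ has at most $x^{o(1)}$ divisors, so $|\cD(\Delta)|\leq\Delta^\varepsilon+1+\Delta^{o(1)}$. As $\varepsilon$ is arbitrary, the first statement follows.

For the second, let $D(G)=d\geq\sqrt\Delta+2$, and apply Proposition~\ref{prop:short} with $\varepsilon=1/2$ and $k=d-1$. If $|X|\geq3$, then $r_k(R)\geq\binom k3$. If $|X|=2$, then $r_k(R)=k^2$ when $R$ is trivial, and $r_k(R)=\binom k2$ otherwise. For large $\Delta$, each of these contradicts \eqref{eq:height}. So $|X|=1$ and $t>k-\lambda$.

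If $S=V$, then $G$ is complete and $d-1=\Delta$. Otherwise $S$ is a module, and $G$ is $H[tK_1]$ or $H[K_t]$ for a connected graph $H$. The valency of $H$ is $\Delta/t$ in the first case and $(\Delta+1)/t-1$ in the second. By \eqref{eq:module}, $d$ is the least integer with $\binom dt\geq D(H)$, and $2\leq D(H)\leq\Delta/t+1$ by Lemma~\ref{lem:degree}.

Since $t>\sqrt\Delta-\lambda$, we have $\binom{t+2}2\geq D(H)$, so $d\leq t+2$. Hence $t\geq\sqrt\Delta$. Then $D(H)\leq t+1$, and so $d=t+1$. In the second case $H$ has valency at least $2$, since $G$ is not complete. Thus $d$ has the stated form.

Conversely, let $t=d-1\geq\sqrt\Delta+1$. If $\Delta=et$, take $K_{e+1}[tK_1]$. If $\Delta+1=et$ with $e\geq3$, take $K_{e-1,e-1}[K_t]$. These graphs are connected, vertex-transitive and $\Delta$-valent. As $e\leq t$, equation \eqref{eq:module} shows that they have distinguishing number $t+1$.
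\end{proof}

\end{document}
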